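# The asymptotic shape of the contact process on transitive graphs of polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an almost-sure shape theorem for the contact process on every infinite vertex-transitive graph of polynomial growth. The only hypothesis on the invariant, positive infection rates is that the process survives. In particular, they need not be large or symmetric. On survival, the rescaled infected set converges in the asymptotic cone to the set of endpoints of horizontal curves with velocity in a deterministic convex body. Inside this set, the process agrees with the process started from full infection. For symmetric rates the limit is a Carnot–Carathéodory ball, and the number of infected vertices satisfies a strong law. For asymmetric rates the limit need not contain the origin.

## 1. Introduction

An infection starts at one vertex of an infinite graph. Infected vertices transmit it to their neighbors and recover at rate one. If the infection never disappears, one expects it to fill a region that grows linearly and has a deterministic shape, and to be in equilibrium inside that region.

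On $\mathbb Z^d$ this is the shape theorem for the contact process. Durrett and Griffeath [12] proved it for large infection rates. The block construction of Bezuidenhout and Grimmett [4] extended it to the whole supercritical phase; see [11]. Garet and Marchand [14] treated random environments. Bezuidenhout and Gray [3] gave a block construction without reflection symmetry, and Hartarsky and Szabó [16] developed the supercritical theory of oriented percolation with arbitrary neighborhoods. All these results concern Euclidean lattices. The problem of carrying that theory to other amenable transitive graphs is raised by Lyons [20] and Swart [23].

Graphs of polynomial growth are the natural setting for a shape theorem, because they have a scaling limit, which is a Carnot group [22]. Shape theorems are known there for first-passage percolation [1, 2] and for subadditive cocycles [8, 9]. Hu, Li and Sun [17] proved one for branching random walk on the Heisenberg group. In these models, either a reached vertex stays reached or the particles do not interact. We know of no earlier shape theorem for the contact process on the Heisenberg group, even at large rates.

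Our starting point is the method of Coletti and de Lima [9], which builds on Cantrell and Furman [8]. Growth rates are computed in the abelianization and lifted to the cone along polygonal approximations of horizontal curves. An estimate is moved to an arbitrary starting point by passing through a nearby point where it is known to hold. Their theorem does not apply to the contact process. Hitting times may be infinite and are not subadditive. Moreover, the transfer between starting points uses a linear upper bound on passage times. For symmetric rates such a bound is a main part of what must be proved, and for asymmetric rates it can be false.

We therefore use the method in the opposite order. We first obtain growth rates in the abelianization without any such bound. Polygonal approximation then shows that the infection can follow every admissible curve. Repeating this at decreasing scales lets it reach a prescribed vertex. This gives a coupling estimate, which replaces the upper bound in the transfer between starting points.

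### Basic description and main results

Let $G=(V,E)$ be an infinite, connected, locally finite graph of polynomial growth, with graph distance $d$, balls $B(x,R)$ and root $o$. An infected vertex $x$ infects a neighbor $y$ at rate $\lambda(x,y)>0$ and recovers at rate one. We assume that the rates are invariant under a transitive group $\mathfrak A$ of automorphisms. The *dual* process has rates $\lambda(y,x)$.

Write $\xi_t$ and $\xi^V_t$ for the processes started from $\{o\}$ and from $V$, in the same graphical construction. Put
$$\tau=\inf\{t:\xi_t=\varnothing\},\qquad \theta=\mathbb P(\tau=\infty),\qquad \overline{\mathbb P}=\mathbb P(\,\cdot\mid\tau=\infty).$$

Let $(G_\infty,d_\infty)$ be the asymptotic cone, with identity $\mathbf e$ and horizontal layer $\mathbb R^r$. Let $Q_t:V\to G_\infty$ be the rescaling maps. These objects are recalled in Section 2.1. For a compact convex set $K\subset\mathbb R^r$, define
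$$\mathcal B_K=\{\zeta(1):\ \zeta:[0,1]\to G_\infty\text{ is horizontal},\ \zeta(0)=\mathbf e,\text{ with velocity in }K\text{ a.e.}\}.$$

**Theorem 1.1 (Limiting shape).** *Suppose that $\theta>0$. There is a deterministic compact convex set $K\subset\mathbb R^r$ with nonempty interior such that, $\overline{\mathbb P}$-almost surely:*

*(a) $Q_t(\xi_t)\to\mathcal B_K$ in Hausdorff distance as $t\to\infty$;*

*(b) for every compact $\mathcal C\subset\operatorname{int}\mathcal B_K$ and all large $t$,*
$$\xi_t\cap Q_t^{-1}(\mathcal C)=\xi_t^V\cap Q_t^{-1}(\mathcal C).$$

*The set $\mathcal B_K$ is the closure of its interior. The dual process also survives, and its convex set is $-K$.*

The next theorem covers the usual contact process, with a constant rate $\lambda$, for every $\lambda>\lambda_c(G)$.

**Theorem 1.2 (Limiting shape for symmetric rates).** *Suppose that $\theta>0$ and $\lambda(x,y)=\lambda(y,x)$. Then $K$ is the unit ball of a norm. Let $d_K$ be the associated Carnot–Carathéodory distance, and put $\Phi(y)=d_K(\mathbf e,Q_1(y))$. For every $\eta\in(0,1)$, $\overline{\mathbb P}$-almost surely for all large $t$,*
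$$\{\Phi\le(1-\eta)t\}\subset\bigcup_{s\le t}\xi_s\subset\{\Phi\le(1+\eta)t\},$$
*and $\xi_t$ agrees with $\xi^V_t$ on $\{\Phi\le(1-\eta)t\}$.*

### Organization of the paper

Section 2 recalls the geometry, derives two preliminary estimates from a block construction, and constructs $K$. Section 3 proves the two theorems. Section 4 gives a strong law for the number of infected vertices and an asymmetric example.

## 2. Preliminaries

Constants $c,C\in(0,\infty)$ may change from line to line. A sequence of probabilities, or of events, is *negligible* if the probabilities are $O(n^{-k})$ for every $k$. We assume $\theta>0$ throughout.

### 2.1. Transitive graphs and the asymptotic cone

By Trofimov's theorem [24], $V$ has an $\operatorname{Aut}(G)$-invariant partition into finite blocks such that the automorphism group of the quotient graph is finitely generated and virtually nilpotent, with finite vertex stabilizers. Choose a torsion-free nilpotent subgroup $N$ of finite index in the image of $\mathfrak A$. Let $H\le\mathfrak A$ be its preimage and $\rho:H\to N$ the quotient map. Then $H$ has finitely many orbits on $V$. Put $O=Ho$.

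The group $N$ acts freely on the blocks. Choosing one block in each orbit gives a quasi-isometry $p:V\to N$, with finite fibers of equal size, such that
$$p(o)=1,\qquad p(hx)=\rho(h)p(x),\qquad p(O)=N.$$
Also $|B(o,R)|\asymp R^D$ for an integer $D\ge1$.

Let $\pi:V\to N^{\rm ab}\otimes\mathbb R=\mathbb R^r$ be the map induced by $p$. Here $r\ge1$, the map $\pi$ is $L$-Lipschitz for some $L$, and
$$\pi(hx)=\pi(ho)+\pi(x)\qquad(h\in H).$$

Let $G_\infty$ be the Carnot group of $N$, with dilations $\delta_t$ and left-invariant word-cone metric $d_\infty$. Let $q_t=\delta_{1/t}\circ q_1:N\to G_\infty$ be the rescalings of [9, §2.2]. We use left invariance where [9] uses right invariance. Put
$$[x,y]_t=q_t\big(p(x)^{-1}p(y)\big),\qquad Q_t(y)=[o,y]_t.$$
The quantity $[x,y]_t$ is $H$-invariant, and its horizontal projection is $(\pi(y)-\pi(x))/t$.

We use the following parts of Pansu's theorem [22, 6]. First,
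$$C^{-1}d(x,y)-C\le t\,d_\infty(\mathbf e,[x,y]_t)\le Cd(x,y)+C.\tag{2.1}$$
Second, uniformly over vertices at mutual distances $O(t)$,
$$d_\infty\big([x,z]_t,\ [x,y]_t[y,z]_t\big)\to0.\tag{2.2}$$
Third, $q_t(N)$ becomes dense in every compact set. Finally, $d_\infty$-Lipschitz curves are horizontal, and a horizontal curve from $\mathbf e$ is determined by its projection to $\mathbb R^r$.

The next lemma is a form of the compactness argument in [9, §3.1].

**Lemma 2.1 (Lifting).** *Let $t_n\to\infty$. Let $x_n:[0,1]\to V$ satisfy $d(o,x_n(0))=o(t_n)$ and, uniformly in $s,s'$,*
$$d(x_n(s),x_n(s'))\le Ct_n|s-s'|+o(t_n).$$
*Every subsequence has a further subsequence along which $Q_{t_n}\circ x_n$ converges uniformly to a horizontal curve from $\mathbf e$, and $\pi\circ x_n/t_n$ converges uniformly to its projection.*

*Proof.* By (2.1) and (2.2), the maps $Q_{t_n}\circ x_n$ are uniformly bounded and are Lipschitz up to an error tending to zero. The Arzelà–Ascoli argument gives a Lipschitz limit, which is horizontal. The projection is continuous. ∎

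**Lemma 2.2.** *If $K$ is compact and convex with nonempty interior, then $\mathcal B_K$ is compact, projects onto $K$, and is the closure of its interior.*

*Proof.* Horizontal curves from $\mathbf e$ with bounded speed converge uniformly whenever their projections do, by Arzelà–Ascoli and uniqueness of lifts. Together with convexity, this gives the first two claims.

For all large $k$, the polynomial map $F_k(v_1,\dots,v_k)=\exp(v_1/k)\cdots\exp(v_k/k)$ from $(\mathbb R^r)^k$ to $G_\infty$ is onto [13, Lemma 1.40]. By Sard's theorem it is a submersion somewhere. Being polynomial, it is then a submersion on a dense set. It maps the points of this set lying in $(\operatorname{int}K)^k$ into $\operatorname{int}\mathcal B_K$. Polygonal interpolation at the times $j/k$, followed by a small perturbation, shows that these images approximate every point of $\mathcal B_K$. ∎

### 2.2. The graphical construction

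We use independent Poisson recovery marks and infection arrows on $V\times\mathbb R$; see [18]. An *open path* moves forward in time, avoids recovery marks and may jump along arrows. If one joins $(x,s)$ to $(y,t)$, we write $(x,s)\to(y,t)$ and call $(y,t)$ a *descendant* of $(x,s)$. A point *survives* if it has descendants at all later times. The process started from $x$ is $\xi^x$, and $\mathcal F_t$ is generated by the marks in $[0,t]$. Reading paths backwards gives the dual process.

Let $\Delta$ be the degree, $\bar\lambda$ the largest rate, and $\sigma=\lceil e^3\Delta\bar\lambda\rceil$. The expected number of chronological chains of $j$ arrows in $[0,t]$ that visit $x$ is at most $(j+1)(\Delta\bar\lambda t)^j/j!$. Hence, for integers $j\ge\sigma t$,
$$\mathbb P(\text{some open path in }V\times[0,t]\text{ visits }x\text{ and has at least }j\text{ jumps})\le e^{-j}.\tag{2.3}$$

Given $k$, a *seed* at $(y,s)$ is a fully infected set $B(y,k)\times\{s\}$ with $y\in O$. There are $k'$ and $c_1>0$, depending on $k$, such that any infected vertex $x$ produces a seed one time unit later, by paths in $B(x,k')$, with probability at least $c_1$. Thus $M$ infected vertices produce a seed with probability tending to one, uniformly, as $M\to\infty$. They all recover in one time unit without transmitting with probability at least $c^M$.

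The event that some point of $V\times\{0\}$ survives is $\mathfrak A$-invariant, and so has probability one. Therefore the survival probability of $B(o,k)$ tends to one as $k\to\infty$.

### 2.3. Blocks in one horizontal direction

This subsection adapts the constructions of [4, 3] to a single coordinate of $\pi$. A topological choice of the block replaces reflection symmetry, in the spirit of [3, 21].

Fix a unit vector $u$, and put $\varphi=\langle u,\pi\rangle$ and $A=L\sigma$. Consider parameters $a\in[-A,A]$, $w>0$ and $T\in\mathbb N$. Say that $(y,s)\in O\times\{1,\dots,T+1\}$ is *reached* if every point of $B(y,k)\times\{s\}$ is joined to $B(o,k)\times\{0\}$ by an open path in the tube $\{|\varphi(x)-at|<2w\}$. Define three increasing events:

- $\mathsf L$: some $(y,s)$ with $\varphi(y)-as<-w/2$ is reached;
- $\mathsf R$: some $(y,s)$ with $\varphi(y)-as>w/2$ is reached;
- $\mathsf U$: some $(y,T+1)$ is reached.

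**Lemma 2.3 (Three moves).** *Let $\varepsilon\in(0,1/2)$. There is $k$ with the following property. For every large $w_0$, and every $T$ large in terms of $w_0$, there are $a\in[-A,A]$ and $w\ge w_0$ for which each of $\mathsf L,\mathsf R,\mathsf U$ has probability greater than $1-\varepsilon$.*

*Proof.* Choose $k$ so that the event $S$ that $B(o,k)$ survives has probability greater than $1-\varepsilon^3/3$.

*Step 1: one of the three events is likely.* Let $w\ge w_0$. Put $I_n=\{x:|\varphi(x)-an|\le w\}$ for $0\le n<T$, and $I_n=\varnothing$ for $n\ge T$. During $[n,n+1)$, call a mark *interior* if it is a recovery in $I_n$ or an arrow with both ends in $I_n$. Let $\mathcal G$ be generated by the interior marks.

Let $\zeta$ start from $B(o,k)$, use only interior marks, and discard the vertices outside $I_{n+1}$ at each time $n+1$. For $y\notin I_n$, put
$$z_n(y)=\int_n^{n+1}\sum_{x\in\zeta_t,\ x\sim y}\lambda(x,y)\,dt\le\Delta\bar\lambda.$$
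For $y\in I_n$, put $z_n(y)=1$ if $y$ is discarded at time $n+1$, and $z_n(y)=0$ otherwise. Let $z_n=\sum_yz_n(y)$ and $Z=\sum_{n<T}z_n$.

The unrestricted process dies if no arrow leads from $\zeta$ out of the sets $I_n$ and every discarded vertex recovers in the next time unit without transmitting. These requirements concern disjoint sets of non-interior marks. Hence $\mathbb P(S^c\mid\mathcal G)\ge e^{-CZ}$, and
$$\mathbb P(S,\ Z<M)\le e^{CM}\,\mathbb E\operatorname{Var}(\mathbf 1_S\mid\mathcal G).\tag{2.4}$$
For each $j$, the field $\mathcal G$ contains the marks in $B(o,j)\times[0,j)$ once $w_0$ and $T$ are large. By martingale convergence, the right side of (2.4) tends to zero as $w_0,T\to\infty$, uniformly in $a$ and $w$.

Next condition on $\mathcal F_n$ and on the interior marks in $[n,n+1)$. A vertex $y\notin I_n$ receives an arrow from $\zeta$ and has no recovery mark in $[n,n+1)$ with probability at least $cz_n(y)$, independently over $y$. Such a vertex is infected at time $n+1$, and so is every discarded vertex.

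Say that step $n$ *succeeds* if one of these vertices $y$ produces a seed at time $n+2$ within $B(y,k')$. Some family of vertices with disjoint balls $B(y,k')$ carries at least a fraction $1/|B(o,2k')|$ of $z_n$. Thus step $n$ fails with conditional probability at most $e^{-c_2z_n}$, where $c_2>0$ does not depend on $a,w,T$.

The outcome of step $n$ is $\mathcal F_{n+2}$-measurable. The products of $\mathbf 1_{\{\text{step }n\text{ fails}\}}e^{c_2z_n}$ over even $n$, and over odd $n$, are therefore supermartingales. It follows that
$$\mathbb P(\text{no success},\ Z\ge M)\le2e^{-c_2M/2}.$$
Choosing first $M$, and then $w_0$ and $T$, we find that some step succeeds with probability greater than $1-\varepsilon^3$.

For large $w_0$, a success implies $\mathsf L\cup\mathsf R$, unless it comes from a vertex discarded at time $T$. In that case it implies $\mathsf U$, and $\zeta$ is nonempty throughout $[0,T)$. By Harris's inequality, one of the three events has probability greater than $1-\varepsilon$. Let $F_{\mathsf L},F_{\mathsf R},F_{\mathsf U}$ be the corresponding sets of parameters $(a,w)$. They are relatively open, since each event is witnessed by finitely many paths satisfying strict inequalities.

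*Step 2: the boundary of the parameter domain.* By (2.3), when $w_0$ is large,
$$\mathbb P(\mathsf R)<\tfrac12\ \text{ if }a=A,\qquad \mathbb P(\mathsf L)<\tfrac12\ \text{ if }a=-A.$$
For $w=w_1$ large in terms of $T$, both probabilities are below $1/2$ for every $a$.

Now let $w=w_0$, and fix $h_0\in H$ with $\varphi(h_0o)>0$. From any $x\in I_n$, go to a nearby vertex $ho\in O$. Then follow $hh_0o,hh_0^2o,\dots$ until $\varphi-an\ge w_0$. For large $w_0$ this gives a path of length at most $Cw_0$ that stays well inside the tube. So whenever $\zeta_n\neq\varnothing$, the event $\mathsf R$ is realized at time $n+1$ with conditional probability at least $c(w_0)>0$.

The probability that $\zeta$ is nonempty throughout $[0,T)$ while $\mathsf R$ fails is thus at most $(1-c(w_0))^T$. For large $T$, Step 1 gives $\mathbb P(\mathsf L\cup\mathsf R)>1-2\varepsilon^3>1-\varepsilon^2$. By Harris's inequality, the side $w=w_0$ is covered by $F_{\mathsf L}\cup F_{\mathsf R}$.

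*Step 3: a common point.* Regard $[-A,A]\times[w_0,w_1]$ as a topological triangle with vertices
$$(A,w_0)\in F_{\mathsf L},\qquad(-A,w_0)\in F_{\mathsf R},\qquad(0,w_1)\in F_{\mathsf U}.$$
The three sets cover the triangle, and each side is covered by the sets of its two endpoints. By compactness they contain closed sets with the same properties. The Knaster–Kuratowski–Mazurkiewicz lemma says that three such closed sets have a common point. ∎

Write $\psi(x,t)=(\varphi(x)-at)/w$.

**Lemma 2.4 (Blocks of fixed duration).** *For every $\varepsilon'>0$ there are $k,a,w$ and $T_1\in\mathbb N$ such that the following holds for each integer $|j|\le17$. With probability at least $1-\varepsilon'$, the seed at $(o,0)$ produces a seed at some $(y,T_1)$ with $|\psi(y,T_1)-j|<6$, by paths in $\{|\psi|<23\}$.*

*Proof.* Apply Lemma 2.3 with a small $\varepsilon$, and put $T'=T+1$. From any seed we may attempt one of the three moves, translated by $H$ and stopped at the earliest seed that realizes it. By the strong Markov property, each attempt fails with conditional probability less than $\varepsilon$.

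A sideways move changes $\psi$ by an amount between $1/2$ and $2$ in the chosen direction, and takes time at most $T'$. An upward move takes time $T'$ and changes $\psi$ by less than $2$.

At most $32$ sideways moves bring $\psi$ into $[j-1,j+1]$. Then perform $40$ rounds, each consisting of an upward move and at most four sideways moves back into this interval. With probability at least $1-232\varepsilon$, we obtain an open path up to time $40T'$ in the region
$$\Omega_j=\{|\psi|<22\}\cap\{t<33T'\text{ or }|\psi-j|<5\}.$$

Let $Y_n^j$ be the set of endpoints at time $n$ of open paths in $\Omega_j$ from the initial seed. Choose $M$ so that $M$ infected vertices produce a seed with probability at least $1-\varepsilon$. If $1\le|Y_n^j|\le M$, then $Y^j_{n+1}$ is empty with conditional probability at least $c^M$. Since extinction happens only once,
$$\sum_n\mathbb P(1\le|Y_n^j|\le M)\le c^{-M}.$$
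For large $T$ there is thus an integer $n\in[33T',40T')$ for which this probability is at most $\varepsilon$ for every $j$. Take $T_1=n+1$. The last time unit changes $\psi$ by less than one if $w_0$ is large. The total failure probability is at most $234\varepsilon$. ∎

For $u\in\mathbb R^r$, put $M_t(u)=\max_{y\in\xi_t}\langle u,\pi(y)\rangle$, with $\max\varnothing=-\infty$.

**Proposition 2.5.** *We have*
$$\mathbb P(t<\tau<\infty)\le Ce^{-ct}.\tag{2.5}$$
*Moreover, for each unit vector $u$ there is $c_u>0$ such that*
$$\limsup_{t\to\infty}\mathbb P\big(M_t(u)+M_t(-u)\ge c_ut\big)>0.\tag{2.6}$$

*Proof.* For $i+n$ even, consider seeds at time $nT_1$ with $|\psi-10i|\le7$. By Lemma 2.4, such a seed produces seeds of the same kind at both $(i-1,n+1)$ and $(i+1,n+1)$ with probability at least $1-2\varepsilon'$. It uses only marks in $\{|\psi-10i|<30\}$. Given the past, these events are independent for indices at distance at least six.

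A finite-range dependent field with marginals close enough to one dominates a product measure of any prescribed density below one [19]. Apply this in each generation. For small $\varepsilon'$, the seeds then dominate the cluster $(W_n)$ of a supercritical oriented bond percolation. The coupling is adapted to an enlarged filtration with respect to which future marks remain independent.

By [10], this percolation survives with positive probability, and $\mathbb P(W_n\ne\varnothing,\ W\text{ dies})\le Ce^{-cn}$. On survival, $(\max W_n-\min W_n)/n$ converges to a positive constant. This proves (2.6).

For (2.5) we use the standard restart argument. Choose an infected vertex, try to produce a seed in one time unit, and run the percolation from that seed. If either stage fails, start again at the failure time from a vertex that is then infected, if there is one. Each trial succeeds with conditional probability at least $c$, and the durations of failed trials have uniform exponential tails. Their total duration therefore has an exponential tail. On $\{\tau<\infty\}$ it is at least $\tau$. ∎

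### 2.4. A candidate for the limiting shape

For a scale $n$, put $\ell=\lceil n^{1/4}\rceil$. Let $E_n$ be the event that the following hold for all integers $0\le s\le n^2$.

- For every integer $m\ge\ell$, each open path in $V\times[s,s+m]$ that visits $B(o,n^2)$ has fewer than $\sigma m$ jumps.
- Every $(x,s)$ with $x\in B(o,n^2)$ that has a descendant at time $s+\ell$ survives.

By (2.3), (2.5) and polynomial growth, $E_n^c$ is negligible.

The next lemma substitutes for subadditivity. Its sequence of trials is modeled on the essential hitting times of [14].

**Lemma 2.6 (Restart).** *Fix $x_0\in V$. Let $\ell\le s\le n$ and $\ell\le m\le2n$ be integers, and let $y$ be an $\mathcal F_s$-measurable vertex. There are a random $h\in H$ and a process $\xi^*$, of law $\overline{\mathbb P}$ and independent of $\mathcal F_s$, with the following property. Outside an event that is negligible uniformly in $s,m,y$, if $y\in\xi_s^{x_0}$ then*
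$$d(y,ho)\le3\sigma\ell\qquad\text{and}\qquad d\big(hz,\xi^{x_0}_{s+m}\big)\le\sigma\ell\quad\text{for all }z\in\xi_m^*.$$

*Proof.* Put $Y=\xi_s^{x_0}\cap B(y,2\sigma\ell)$ and $s_0=s$. At time $s_j$, choose a descendant $x_j$ of $Y\times\{s\}$, or take $x_j=o$ if there is none. Choose a nearest vertex $h_jo\in O$.

The trial succeeds if $(x_j,s_j)\to(h_jo,s_j+1)$ and the latter point survives. If the connection fails, put $s_{j+1}=s_j+1$. If that point does not survive, let $s_{j+1}$ be the first integer time at which it has no descendant.

Let $(ho,s^*)$ be the surviving point of the first successful trial. Let $\xi^*$ be its process of descendants, translated back to $(o,0)$. By the strong Markov property, $\xi^*$ has law $\overline{\mathbb P}$ and is independent of $\mathcal F_s$. By (2.5), $s^*-s$ has an exponential tail, so we may assume that $s^*\le s+\ell$.

Suppose that $E_n$ holds and $y\in\xi_s^{x_0}$. An ancestor of $(y,s)$ at time $s-\ell$ survives, and its descendants at time $s$ lie in $Y$. Thus $Y\times\{s\}$ survives, and $(ho,s^*)$ is one of its descendants. This gives the first bound. For the second, follow the path from $(ho,s^*)$ to $(hz,s^*+m)$ only until time $s+m$. ∎

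**Proposition 2.7 (Horizontal velocities).** *There is a compact convex set $K\subset\mathbb R^r$ with nonempty interior whose support function $\alpha$ satisfies, for every $\eta>0$,*
$$\sup_{|u|=1}\overline{\mathbb P}\big(M_{2^i}(u)<(\alpha(u)-\eta)2^i\big)\longrightarrow0,\tag{2.7}$$
$$\sum_i\overline{\mathbb P}\big(M_t(u)>\alpha(u)t+\eta2^i\text{ for some }t\le2^i\big)<\infty\qquad(|u|=1).\tag{2.8}$$

*Proof.* We use the second-moment argument of Kesten and Hammersley [15]. Fix a unit vector $u$. Let $X_n$ be $An-M_n(u)$, truncated to $[0,2An]$. On $\{\xi_n\neq\varnothing\}$ the truncation matters only on a negligible event.

Apply Lemma 2.6 with $s=n$, with $y$ a maximizer for $M_n(u)$, and with $n/2\le m\le2n$. Outside a negligible event, $\xi_n\ne\varnothing$ implies
$$X_{n+m}\le X_n+X_m^*+Cn^{1/4}.$$
Given $\{\xi_n\neq\varnothing\}$, the variable $X_m^*$ is independent of $X_n$ and has the $\overline{\mathbb P}$-law of $X_m$. By (2.5), this conditional measure is within $Ce^{-cn}$ of $\overline{\mathbb P}$ in total variation. Hence
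$$\overline{\mathbb E}X_{n+m}\le\overline{\mathbb E}X_n+\overline{\mathbb E}X_m+C(n+m)^{1/4}\qquad(n/2\le m\le2n).$$
By the theorem of de Bruijn and Erdős [7], a nonnegative sequence satisfying this inequality is such that $\overline{\mathbb E}X_n/n$ converges. Call the limit $A-\alpha(u)$.

Taking $m=n$ and squaring gives
$$\overline{\mathbb E}\Big(\frac{X_{2n}}{2n}\Big)^2\le\overline{\mathbb E}\Big(\frac{X_n}n\Big)^2-\frac12\overline{\operatorname{Var}}\Big(\frac{X_n}n\Big)+Cn^{-3/4}.$$
The variances are therefore summable along each sequence $n=j2^i$, $i\ge0$. By Chebyshev's inequality,
$$\sum_i\overline{\mathbb P}\big(|M_{j2^i}(u)-\alpha(u)j2^i|>\eta2^i\big)<\infty\qquad(j\ge1,\ \eta>0).\tag{2.9}$$

Each $M_n$ is subadditive and positively homogeneous in $u$. So is the homogeneous extension of $\alpha$, which is thus the support function of a compact convex set $K$. Outside a negligible event, $M_n/n$ is $A$-Lipschitz in $u$ on survival. A finite net of directions then gives (2.7).

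For (2.8), apply (2.9) at the times $j2^{i-i_0}$, $1\le j\le2^{i_0}$, with $i_0$ large and fixed. On $E_{2^i}$, every infected vertex is within $\sigma2^{i-i_0}$ of its ancestor at the preceding grid time. This proves (2.8).

Finally, (2.8) gives $\limsup_t M_t(u)/t\le\alpha(u)$ almost surely. By (2.6), $\alpha(u)+\alpha(-u)\ge c_u>0$ for every unit $u$. Thus $K$ lies in no hyperplane, and has nonempty interior. ∎

From now on write $\mathcal B=\mathcal B_K$.

## 3. The limiting shape

### 3.1. Following horizontal curves

Estimate (2.7) controls one linear functional at a time. To follow a curve, we always advance in the direction of the current error. This is Blackwell's approachability argument [5].

**Proposition 3.1.** *Let $\eta>0$. Uniformly in $x\in V$, the following event is negligible: $(x,0)$ survives, but for some $g\in\mathcal B$ it has no surviving descendant $(y,n)$ with $d_\infty([x,y]_n,g)\le\eta$.*

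*Proof.* By compactness and $H$-invariance, it suffices to treat one $x$ and one $g$. Let $\gamma:[0,1]\to\mathbb R^r$ be the projection of a horizontal curve from $\mathbf e$ to $g$ with $\gamma'\in K$. Let $T$ be the power of two in $[\sqrt n,2\sqrt n)$, and put
$$J=\lfloor n/T\rfloor-1,\qquad s_j=n+\ell-(J-j)T,\qquad w_j=JT\,\gamma(j/J)\qquad(0\le j\le J).$$
Then $T\le s_0\le3T$ and $w_{j+1}-w_j\in TK$.

Choose $y_0\in\xi^x_{s_0}$, or $y_0=x$ if this set is empty. Given $y_j$, put $b_j=w_j-\pi(y_j)$. Let $u_j$ be a unit vector with $b_j=|b_j|u_j$. Choose $y_{j+1}$ to maximize $\langle u_j,\pi\rangle$ on
$$\xi^x_{s_{j+1}}\cap B(y_j,2\sigma T),$$
or put $y_{j+1}=y_j$ if this set is empty. Each $y_j$ is $\mathcal F_{s_j}$-measurable. By Lemma 2.6 and (2.3), on survival and outside a negligible event, none of these sets is empty.

Fix $\varepsilon>0$. Call step $j$ *bad* if $y_j\in\xi^x_{s_j}$ and
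$$\langle u_j,\pi(y_{j+1})-\pi(y_j)\rangle<(\alpha(u_j)-2\varepsilon)T.$$
The errors in Lemma 2.6 are $O(\ell)=o(T)$. By that lemma and (2.7), step $j$ is bad with $\mathcal F_{s_j}$-conditional probability at most $\varepsilon+\varepsilon_j$, where $\mathbb E\varepsilon_j$ is negligible.

By Markov's inequality, all $\varepsilon_j$ are at most $\varepsilon$ outside a negligible event. Apply Azuma's inequality to the bad steps with $\varepsilon_j\le\varepsilon$. It shows that, outside a negligible event, at most $3\varepsilon J$ steps are bad.

We always have $|b_{j+1}-b_j|\le CT$. Since $\langle u_j,w_{j+1}-w_j\rangle\le\alpha(u_j)T$, a step that is not bad satisfies
$$|b_{j+1}|^2\le|b_j|^2+4\varepsilon T|b_j|+CT^2.$$
A bad step satisfies the same bound with $C$ in place of $4\varepsilon$. Also $|b_0|\le CT$ on $E_n$. Summing, we find that $b=\max_j|b_j|$ obeys $b^2\le C\varepsilon JTb+CJT^2$. Therefore
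$$b\le C(\varepsilon n+n^{3/4}),$$
with $C$ independent of $\varepsilon$.

The map $s\mapsto y_{\lfloor sJ\rfloor}$ satisfies the hypotheses of Lemma 2.1, and its rescaled projection is within $C\varepsilon+o(1)$ of $\gamma$. By that lemma and uniqueness of lifts, $d_\infty([x,y_J]_n,g)\le\eta/2$ if $\varepsilon$ is small and $n$ is large. On $E_n$, the ancestor at time $n$ of $(y_J,n+\ell)$ survives and lies within $\sigma\ell$ of $y_J$. It is the required descendant. ∎

### 3.2. Reaching a prescribed vertex

Proposition 3.1 locates the infection only up to an error of order $\eta n$. We remove this error by repeating the approximation at geometrically decreasing scales.

**Lemma 3.2 (Change of scale).** *Let $\mathcal C\subset\operatorname{int}\mathcal B$ be compact with nonempty interior. There are $\beta\in(0,1/2)$ and a negligible sequence $\varepsilon(n)$ with the following property. Put $n_0=n$ and $n_{i+1}=\lfloor\beta n_i\rfloor$. If $[x,z]_n\in\mathcal C$ and $n_i\ge1$, then*
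$$\mathbb P\big((x,0)\text{ survives, but no }x'\in\xi^x_{n-n_i}\text{ has }[x',z]_{n_i}\in\mathcal C\big)\le\sum_{j<i}\varepsilon(n_j).\tag{3.1}$$

*Proof.* Fix $g_0\in\operatorname{int}\mathcal C$. Choose $\beta$ so small that
$$g'=\delta_{1/(1-\beta)}\big(g\,(\delta_\beta g_0)^{-1}\big)\in\mathcal B\qquad\text{for every }g\in\mathcal C.$$
This is possible because $g'\to g$ uniformly as $\beta\to0$.

Put $m=\lfloor\beta n\rfloor$, and suppose that $g=[x,z]_n\in\mathcal C$. If $[x,x']_{n-m}$ is within $\eta$ of $g'$, then $[x,x']_n$ is close to $g(\delta_\beta g_0)^{-1}$. By (2.2), $[x',z]_m$ is then close to $g_0$. For small $\eta$ and large $n$, it belongs to $\mathcal C$, uniformly in $g$.

For a given $z$, only $O(n^D)$ vertices $x$ have $[x,z]_n\in\mathcal C$. Consider the event that one of them survives from time $0$ but has no surviving descendant $(x',n-m)$ with $[x',z]_m\in\mathcal C$. By Proposition 3.1 and a union bound, its probability is at most a negligible $\varepsilon(n)$, uniformly in $z$.

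Apply this at scale $n_j$, starting at time $n-n_j$, for each $j<i$. Since each event covers all possible starting vertices, a union bound gives (3.1). ∎

**Lemma 3.3 (Positive density).** *For every compact $\mathcal C\subset\operatorname{int}\mathcal B$ there is $c>0$ such that, for all large $n$,*
$$\mathbb P(z\in\xi_n^x)\ge c\qquad\text{whenever }[x,z]_n\in\mathcal C.$$
*The dual process survives, and its convex set $\widehat K$ equals $-K$.*

*Proof.* Enlarge $\mathcal C$ so that it has nonempty interior. Choose $m_0\ge1/\beta$ with $\sum_{m\ge m_0}\varepsilon(m)\le\theta/2$. Apply (3.1) at the first $i$ with $n_i<m_0$. With probability at least $\theta/2$, the set $\xi^x_{n-n_i}$ contains a vertex within a bounded distance of $z$. Since $1\le n_i<m_0$, that vertex infects $z$ at time $n$ with probability bounded below.

Now take $g\in\operatorname{int}\mathcal B$, with projection $v$, and choose $h_n\in H$ with $Q_n(h_no)\to g$. By duality and translation, the dual process started from $o$ contains $h_n^{-1}o$ at time $n$ with probability at least $c$. So the dual survives, and everything proved so far applies to it.

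Since $\pi(h_n^{-1}o)/n\to-v$, estimate (2.8) for the dual gives $-v\in\widehat K$. By Lemma 2.2, such vectors $v$ are dense in $K$. Thus $-K\subset\widehat K$. Exchanging the two processes gives equality. ∎

**Proposition 3.4 (Coupling).** *Let $\mathcal C\subset\operatorname{int}\mathcal B$ be compact. Uniformly over $x,z$ with $[x,z]_n\in\mathcal C$, the probability*
$$\mathbb P\big((x,0)\text{ survives},\ z\in\xi^V_n,\ z\notin\xi^x_n\big)$$
*is negligible.*

*Proof.* We first find many well-separated points of the dual process, and then aim the forward process at each of them.

Put $s=\lfloor n^{1/2}\rfloor$ and $J=\lfloor n^{1/8}\rfloor$. Fix a compact set $\widehat{\mathcal C}\subset\operatorname{int}\mathcal B_{\widehat K}$ with nonempty interior. Choose $w$ with $[z,w]_s$ close to a fixed interior point of $\widehat{\mathcal C}$. Place $w_1,\dots,w_J$ along a geodesic from $w$, with spacing $\ell$. As $J\ell=o(s)$, all $[z,w_j]_s$ lie in $\widehat{\mathcal C}$.

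Apply (3.1) to the dual from $(z,n)$, with initial scale $s$ and each target $w_j$. Stop at the first scale $\widehat m\le n^{1/5}$, and put $n'=n-s+\widehat m$. Use also (2.5) for the dual. Outside a negligible event, $z\in\xi^V_n$ then implies that there are vertices $z_1,\dots,z_J$ with
$$(z_j,n')\to(z,n),\qquad d(z_j,z)\le Cs,\qquad d(z_i,z_j)\ge\ell/2\quad(i\ne j).$$
Their existence depends only on the marks in $[n',n]$. Condition on these marks and fix such vertices.

Let $\mathcal C'\subset\operatorname{int}\mathcal B$ be a compact neighborhood of $\mathcal C$. For large $n$, every $[x,z_j]_{n'}$ lies in $\mathcal C'$. Apply (3.1) with initial scale $n'$ and each target $z_j$, stopping at the first scale $m\le n^{1/5}$. This scale is deterministic, and $m\ge cn^{1/5}$.

By (2.5), we may replace survival in (3.1) by $\xi^x_{n'}\ne\varnothing$, at a negligible cost. The resulting event depends only on the marks in $[0,n']$, so our conditioning does not affect it. Thus, outside a negligible event, survival of $(x,0)$ implies that there are
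$$x_j\in\xi^x_{n'-m}\quad\text{with}\quad[x_j,z_j]_m\in\mathcal C'\qquad(1\le j\le J).$$

Condition also on $\mathcal F_{n'-m}$. By Lemma 3.3 and (2.3), each $(x_j,n'-m)$ is joined to $(z_j,n')$ within $B(z_j,\sigma m)$ with probability at least $c/2$. These balls are disjoint, since $m=o(\ell)$. The connections are therefore independent, and all fail with probability at most $(1-c/2)^J$. Any one of them gives $z\in\xi_n^x$. ∎

### 3.3. Proof of the first theorem

It remains to show that no open path outruns $K$ on any part of its journey. Such a part starts at a point selected by the path, so (2.8) does not apply to it directly. As in [9], we pass to a nearby starting point where the estimate holds.

**Lemma 3.5 (Moving basepoints).** *Fix a unit vector $u$ and $\eta>0$. Almost surely, the following holds for all large $n=2^i$. If an open path from $(o,0)$ passes through $(x,s)$ and $(y,t)$, with integers $s\le t\le n$, then*
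$$\langle u,\pi(y)-\pi(x)\rangle\le\alpha(u)(t-s)+\eta n.$$

*Proof.* Fix $g_0\in\operatorname{int}\mathcal B$ and a compact neighborhood $\mathcal C\subset\operatorname{int}\mathcal B$ of $g_0$. Let $\varepsilon\in(0,1)$ and $m=\lceil\varepsilon n\rceil$.

For each $x'\in B(o,\sigma n)$ there is $z_0\in O$ with $[z_0,x']_m$ within $o(1)$ of $g_0$. Take a maximal $\varepsilon'n$-separated set $\mathcal N\subset O\cap B(o,Cn)$, with $\varepsilon'$ small in terms of $\varepsilon$. Its cardinality is bounded in $n$. By (2.1) and (2.2), for each such $x'$ some $z\in\mathcal N$ satisfies
$$[z,x']_{m'}\in\mathcal C\qquad\text{for all }m'\in[m-\ell,m].\tag{3.2}$$

Let $z\in\mathcal N$, and let $a\in[0,n]$ be a multiple of $m$. Start a process at $(z,a)$. Each time it dies, start a new one from $z$ at the first integer time at which it is empty. Let $a^*$ be the starting time of the first process that survives. Up to translation, this process has law $\overline{\mathbb P}$. By (2.5), $a^*\le a+\ell$ outside a negligible event.

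There are boundedly many pairs $(z,a)$. By (2.8) and Borel–Cantelli, for large $i$ all of them satisfy $a^*\le a+\ell$ and
$$\langle u,\pi(y)-\pi(z)\rangle\le\alpha(u)(t-a^*)+\varepsilon n\quad\text{if }(z,a^*)\to(y,t),\ t\le n.\tag{3.3}$$
By a union bound, we may also assume that $E_n$ holds. Likewise, we may assume that the exceptional event of Proposition 3.4 occurs for no pair $z,x'$ as in (3.2), no integer duration in $[m-\ell,m]$, and no integer starting time in $[0,2n]$.

Consider a path as in the statement. If $t-s\le2m$, then $E_n$ gives the desired inequality with error $C\varepsilon n$. Otherwise, choose a multiple $a$ of $m$ in $[s,s+m)$. Let $x'$ be the position of the path at time $a+m$, and choose $z$ as in (3.2).

The path joins $V\times\{a^*\}$ to $(x',a+m)$, and $(z,a^*)$ survives. By the coupling,
$$(z,a^*)\to(x',a+m)\to(y,t).$$
Now use (3.3), together with $d(z,x)\le Cm$ and $|a^*-s|\le2m$. The error is again at most $C\varepsilon n$, with $C$ independent of $\varepsilon$. Take $\varepsilon$ small. ∎

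*Proof of Theorem 1.1.* The statements about the interior and the dual are Lemmas 2.2 and 3.3. Work on survival. By Borel–Cantelli, $E_n$ holds for all large $n$.

By Proposition 3.1, for each $\eta>0$ and all large $n$, every point of $\mathcal B$ is within $\eta$ of $Q_n(y)$ for some surviving descendant $(y,n)$ of $(o,0)$. At each time $t\in[n,n+1]$, this point has a descendant within distance $\sigma\ell$. This proves the inner half of (a).

For the outer half, let $t_j\to\infty$ and $y_j\in\xi_{t_j}$. Choose an open path from $(o,0)$ to $(y_j,t_j)$, and let $x_j(s)$ be its position at time $st_j$. The events $E_n$ give the hypotheses of Lemma 2.1. Along a subsequence, the rescaled paths thus converge to a horizontal curve, with projection $\gamma$ say.

Apply Lemma 3.5 for a countable dense set of directions and for rational $\eta$. It gives
$$\langle u,\gamma(s')-\gamma(s)\rangle\le\alpha(u)(s'-s)\qquad(s\le s'),$$
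first for those $u$ and then, by continuity, for all $u$. Hence $\gamma'\in K$ almost everywhere. The sequence $Q_{t_j}(y_j)$ is bounded, and all its limit points lie in $\mathcal B$. This completes (a).

For (b), let $\mathcal C'\subset\operatorname{int}\mathcal B$ be a compact neighborhood of $\mathcal C$. By Proposition 3.4, a union bound and Borel–Cantelli, $\xi_n$ and $\xi^V_n$ agree on $Q_n^{-1}(\mathcal C')$ for all large integers $n$.

Let $y\in\xi^V_t$ with $Q_t(y)\in\mathcal C$, and put $n=\lfloor t\rfloor$. Then $(y,t)$ has an ancestor $y'\in\xi^V_n$ within distance $\sigma\ell$. For large $t$ we have $Q_n(y')\in\mathcal C'$. So $y'\in\xi_n$, and $y\in\xi_t$. The reverse inclusion always holds. A countable exhaustion of $\operatorname{int}\mathcal B$ gives one event for all $\mathcal C$. ∎

### 3.4. Proof of the second theorem

*Proof of Theorem 1.2.* The process is self-dual, so Lemma 3.3 gives $K=-K$. As $K$ is compact and convex with nonempty interior, it is the unit ball of a norm. Then $\mathcal B$ is the closed unit ball of $d_K$, and the open unit ball lies in its interior. By homogeneity, $d_K(\mathbf e,Q_t(y))=\Phi(y)/t$.

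Theorem 1.1(b) gives the agreement with $\xi_t^V$. Theorem 1.1(a) gives $\xi_s\subset\{\Phi\le(1+\eta)s\}$ for all large $s$. Only finitely many vertices are infected before any fixed time, so the outer inclusion follows.

For the inner inclusion, put $n=\lfloor t\rfloor$. For each $y$ with $\Phi(y)\le n$, start the dual process at $(y,n)$. Whenever it dies, restart it from $y$ at the next integer time in the backward direction. By (2.5), outside a negligible event one of these processes starts at a time $m\in[n-\ell,n]$ and survives. In particular, $y\in\xi^V_m$.

By a union bound and Borel–Cantelli, this holds for all such $y$ and all large $n$. If $\Phi(y)\le(1-\eta)t$, then $\Phi(y)\le(1-\eta/2)m$ for large $t$. The agreement already proved gives $y\in\xi_m$. ∎

## 4. Applications

The rescaled counting measures $t^{-D}\sum_{y\in V}\delta_{Q_t(y)}$, where $\delta$ here denotes a point mass, converge vaguely to a Haar measure $\mu$ on $G_\infty$; see [22, 6].

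**Corollary 4.1 (Number of infected vertices).** *Under the hypotheses of Theorem 1.2, along integer times,*
$$|\xi_n|/n^D\longrightarrow\theta\,\mu(\mathcal B_K)\qquad\overline{\mathbb P}\text{-almost surely}.$$

*Proof.* By homogeneity, $d_K$-spheres are $\mu$-null. Hence $|\{\Phi\le bn\}|\sim b^Dn^D\mu(\mathcal B_K)$ for each $b>0$.

Let $\chi_y$ indicate that an open path in $B(y,\sigma\ell)$ joins time $n-\ell$ to $(y,n)$. By duality, (2.3) and (2.5), $\chi_y=\mathbf 1_{\{y\in\xi_n^V\}}$ outside a negligible event, and $\mathbb E\chi_y\to\theta$.

Split $\{\Phi\le bn\}$ into $O(\ell^D)$ classes, each with mutual distances greater than $2\sigma\ell$. Each class has $O(n^D/\ell^D)$ elements, and the variables $\chi_y$ in a class are independent. Hoeffding's inequality and Borel–Cantelli give
$$n^{-D}\,|\xi^V_n\cap\{\Phi\le bn\}|\longrightarrow\theta b^D\mu(\mathcal B_K)\qquad\text{almost surely}.$$
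Apply Theorem 1.2 with $b=1\pm\eta$, and let $\eta\downarrow0$. ∎

**Example 4.2 (A shape that does not contain the origin).** Let $G$ be the Cayley graph of the discrete Heisenberg group with generators $X^{\pm1},Y^{\pm1}$. Let $\pi_1$ be the coordinate of $\pi$ that counts $X$. Give rate $\Lambda$ to infections from $x$ to $xX$, and rate $1/(16\Lambda)$ to the other three directions.

For large $\Lambda$ the one-sided contact process on the powers of $X$ survives, so Theorem 1.1 applies. Put $b=\log(4\Lambda)$. Comparison with a branching random walk gives
$$\mathbb E\sum_{y\in\xi_t}e^{-b\pi_1(y)}\le\exp\Big\{t\Big(\frac14+\frac14+\frac1{8\Lambda}-1\Big)\Big\}\le e^{-t/4}.$$
The probability that $\xi_t$ meets $\{\pi_1\le t/(8b)\}$ is thus at most $e^{-t/8}$. It follows that $K\subset\{v:v_1\ge1/(8b)\}$.

The limiting shape has nonempty interior, but it does not contain $\mathbf e$. It is therefore not a ball about $\mathbf e$ for any distance. On survival, the infection eventually leaves every finite set, while agreeing with $\xi^V_t$ on a moving region whose volume has order $t^4$.
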